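\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[ABP and $W^{\sigma,p}$ estimates in high dimensions]{The Optimal ABP Exponent and $W^{\sigma,p}$ Estimates for Integro-Differential Equations in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

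\begin{abstract}
The Aleksandrov-Bakelman-Pucci maximum principle and $W^{\sigma,p}$ estimates are proved for fully nonlinear equations of order $\sigma$ whose kernels are homogeneous and comparable, with ratio $K$, to that of the fractional Laplacian. They hold for $p>\max\{2,n/\sigma,C_0K(K-1)^2/\sigma\}$, where $C_0$ is an absolute constant. Thus, for every ellipticity ratio and in all large dimensions, the maximum principle with measurable coefficients holds for every order in exactly the same range $p>n/\sigma$ as for the fractional Laplacian. The proof rests on a dimension-free entropy estimate for the adjoint equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider the nonlocal Bellman equation
\begin{equation}\label{eq1}
Iu(x):=\inf_{\beta\in\mathscr B}\frac{\A(n,-\sigma)}2\int_{\R^n}\delta(u,x,y)\frac{a_\beta(x,y/|y|)}{|y|^{n+\sigma}}dy=f(x),
\end{equation}
where $n\ge2$, $\sigma\in(0,2)$ and $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$. The constant $\A(n,-\sigma)$ is chosen so that $a_\beta\equiv1$ gives $-(-\Delta)^{\sigma/2}$. The coefficients are measurable, even in the second variable, and satisfy
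\[
0<\lambda\le a_\beta(x,\theta)\le\Lambda,\qquad K:=\Lambda/\lambda .
\]

Our aim is to find for which $p$ the Aleksandrov-Bakelman-Pucci (ABP) maximum principle holds with the $L^p$ norm of $f$. Already the fractional Laplacian requires $p>n/\sigma$. We prove that it is enough to have
\begin{equation}\label{p0}
p>p_0:=\max\Big\{2,\ \frac n\sigma,\ \frac{C_0K(K-1)^2}{\sigma}\Big\},
\end{equation}
where $C_0$ is an absolute constant. The last term, which is the price of measurable coefficients, does not depend on the dimension. Consequently,
\begin{quote}
\emph{if $n\ge\max\{4,C_0K(K-1)^2\}$, then for every $\sigma\in(0,2)$ the ABP maximum principle holds if and only if $p>n/\sigma$.}
\end{quote}
Here $K$ may be arbitrarily large. In the range \eqref{p0} we also obtain a global $W^{\sigma,p}$ a priori estimate, for coefficients with small oscillation in $x$ and no regularity in $\theta$.

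For second order equations, Caffarelli \cite{Caf} derived $W^{2,p}$ estimates for $p>n$ from the ABP principle. Escauriaza \cite{Esc} lowered the exponent by using the higher integrability of Green functions due to Fabes and Stroock \cite{FS}. Pucci's conjecture \cite{Pucci} on the best ABP exponent was recently proved in \cite{CTW,HW}: for matrices with trace $1$ and eigenvalues at least $\vartheta/n$, the threshold is $\max\{n/2,\,n-(n-1)\vartheta\}$. If $\vartheta\le1/2$, this exceeds the value $n/2$ for the Laplacian in every dimension.

The nonlocal theory was developed by Caffarelli and Silvestre \cite{CS09,CS11} for kernels $a(x,y)|y|^{-n-\sigma}$ with $\lambda\le a\le\Lambda$. Their substitute for the ABP principle involves local suprema of $f$. Guillen and Schwab \cite{GS} treated the case where $a$ is a quadratic form in $y/|y|$, with a bound involving both $\|f\|_\infty$ and $\|f\|_n$. For such kernels Kitano \cite{Kit} proved ABP and $W^{\sigma,p}$ estimates with $\|f\|_p$ alone, for $p$ above both $n/\sigma$ and Escauriaza's exponent, and asked what happens for general kernels. Both \cite{GS} and \cite{Kit} pass to a second order equation for a Riesz potential, which is possible because the kernel is quadratic.

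Jiang and Xu \cite{JX} have since shown that in the full class of \cite{CS09} the ABP principle fails for every finite $p$; see also Foondun \cite{Foo} for variable order. Hence some structure, such as the homogeneity in \eqref{eq1}, is needed. Occupation estimates for jump kernels close to homogeneous ones are studied in \cite{KK}, and \cite{Foo} reports a further ABP inequality, under extra conditions, in a manuscript that we have not seen. We claim no priority for the existence of some finite exponent. Our concern is its value.

The proof follows the entropy of an adjoint solution as it is smoothed. An entropy and heat flow approach to Aleksandrov estimates is used for kinetic equations by Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu \cite{L+}. To pass from entropy to $L^q$ norms we add a constant solution and integrate over its size, a device taken from Hung and Wu \cite{HW}; compare also \cite{BM}. The steps that remove the dimension are a comparison of the adjoint equation at two scales (Lemma \ref{two}) and a bound for the variance of fractional derivatives over the directions (Lemma \ref{var}).

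We do not find the best exponent for every pair $(n,K)$. When $\sigma>1$ a restriction on $K$ is necessary: the range $p>n/\sigma$, which we obtain for $K\le cn^{1/3}$, fails for $K\ge C(\sigma)^n$. Our method does not decide whether a restriction is needed when $\sigma\le1$.

Section \ref{S2} contains notation and preliminary results. The maximum principle is proved in Section \ref{S3} and the $W^{\sigma,p}$ estimate in Section \ref{S4}. Section \ref{S5} gives the examples. Basic facts about entropy are checked in the Appendix.

\section{Preliminaries}\label{S2}

We put $\alpha:=\sigma/2$ and write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$. Let $\K$ be the set of even measurable functions $a$ on $\R^n\setminus\{0\}$, homogeneous of degree zero, with $\lambda\le a\le\Lambda$. Set
\begin{gather*}
L_au(x):=\frac{\A(n,-\sigma)}2\int_{\R^n}\delta(u,x,y)\frac{a(y)}{|y|^{n+\sigma}}dy,\\
\M^-u:=\inf_{a\in\K}L_au,\qquad \M^+u:=\sup_{a\in\K}L_au .
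\end{gather*}
Then $L_1=-(-\Delta)^\alpha$ and $\M^-u\le Iu\le\M^+u$.

\begin{dfn}
Let $\Omega$ be open. A function $u\in LSC(\Omega)\cap L^\infty(\R^n)$ is a viscosity supersolution of $\M^-u\le f$ in $\Omega$ if the following holds. Whenever a $C^2$ function $\phi$ touches $u$ from below at $x\in\Omega$ in a neighborhood of $x$, the function $v$ equal to $\phi$ in that neighborhood and to $u$ elsewhere satisfies $\M^-v(x)\le f(x)$.
\end{dfn}

We shall write the operators in Gaussian form. Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $\HH:=L^2(\gamma)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We identify numbers with constant functions and put $\Var g:=\|g-\langle g,1\rangle\|^2$. Define
\[
P_su(x):=\int u(x+\sqrt s\,y)\gamma(dy),\qquad
\omega(ds):=c_\alpha s^{-1-\alpha}ds,\quad c_\alpha:=\frac{2^\alpha\alpha}{\Gamma(1-\alpha)} .
\]
Note that $\alpha(1-\alpha)\le c_\alpha\le3\alpha(1-\alpha)$, and therefore
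\begin{equation}\label{om}
t^{-\alpha}\le\int_0^\infty\min\{1,s/t\}\,\omega(ds)\le3t^{-\alpha}.
\end{equation}
The $\omega$-integral of the kernel of $P_s$ is $\A(n,-\sigma)|y|^{-n-\sigma}$. Since $a$ is homogeneous, it follows that
\begin{equation}\label{gauss}
L_au(x)=\langle a,\mathbf Du(x)\rangle,\qquad
\mathbf Du(x)(y):=\frac12\int_0^\infty\delta(u,x,\sqrt s\,y)\,\omega(ds).
\end{equation}
If $g\in\HH$ is smooth and even, with Hermite components $g_k$, then $g_1=0$, and so
\begin{equation}\label{poin}
\Var g\le\frac12\sum_{k\ge2}k(k-1)\|g_k\|^2=\frac12\int|D^2g|^2d\gamma .
\end{equation}
Here and below, matrices carry the Hilbert-Schmidt norm.

Let $\W$ be the space of smooth functions on $\R^n$ that are integrable together with all their derivatives, and let $\W_+$ be its nonnegative cone. All derivatives of $\phi\in\W$ are bounded, and the $L^1$ and $L^\infty$ norms of $\delta(\phi,\cdot,y)$ are $O(\min\{1,|y|^2\})$. This justifies the uses of Fubini's theorem below. It also gives $\int L_1\phi\,dx=0$.

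For $f\in\W_+$ and $\kappa>0$, write $F:=f+\kappa$ and $\ell:=\log(F/\kappa)\in\W_+$. We define
\begin{align*}
E_\kappa(f)&:=\int(F\ell-f)\,dx, & \D_\kappa(f)&:=-\int F\,L_1\ell\,dx,\\
J_\kappa(f)&:=\int F\,|D^2\ell|^2dx, & V_\kappa(f)&:=\int F\Var(\mathbf D\ell)\,dx .
\end{align*}
Let $h(r):=r\log r-r+1$. By comparing the behavior at $r=0,1,\infty$, we find an absolute constant $C$ with
\begin{equation}\label{elem}
\begin{gathered}
r\log^2r\le C(1+\log^+r)h(r),\\
C^{-1}(\sqrt r-1)^2\le h(r)\le C(1+\log^+r)(\sqrt r-1)^2 .
\end{gathered}
\end{equation}

\begin{prop}\label{ent}
For $f\in\W_+$ and $\kappa>0$, put
\begin{gather*}
\Phi(s):=E_\kappa(f)-E_\kappa(P_sf),\qquad \Psi(s):=\int F\,h(P_sF/F)\,dx,\\
Z(s):=\iint\Big(\sqrt{F(x+\sqrt s\,y)}-\sqrt{F(x)}\Big)^2\gamma(dy)dx .
\end{gather*}
\begin{enumerate}
\item[(i)] $\Phi$ and $Z$ are concave, nondecreasing and vanish at $0$. Moreover,
\[
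\Phi(t)\ge\frac12\int_0^\infty\min\{s,t\}J_\kappa(P_sf)\,ds .
\]
\item[(ii)] $\D_\kappa(f)=\int(\Phi+\Psi)\,d\omega$, and $Z\le C(\Phi+\Psi)$ with $C$ absolute.
\item[(iii)] $E_\kappa(\rho*f)\le E_\kappa(f)$ for every probability measure $\rho$ on $\R^n$. For every probability measure $\eta$ on $(0,\infty)$,
\[
E_\kappa(f)-E_\kappa\Big(\int P_sf\,\eta(ds)\Big)\le\int(\Phi+\Psi)\,d\eta .
\]
\end{enumerate}
\end{prop}
\noindent The proof is postponed to the Appendix.

Given $q\in(1,2)$, normalize the measure $w_q(d\kappa):=c(q)\kappa^{q-2}d\kappa$ on $(0,\infty)$ so that $\int(z+\kappa)^{-1}w_q(d\kappa)=z^{q-2}$ for $z>0$. Dropping the index $\kappa$ will mean integration against $w_q$; for instance, $J(f):=\int J_\kappa(f)w_q(d\kappa)$. Integration in $z$ gives $\int\log(1+z/\kappa)w_q(d\kappa)=z^{q-1}/(q-1)$. Integrating once more, and noting that $\D_\kappa(f)=-\int\ell\,L_1f\,dx$, we obtain
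\begin{equation}\label{Eq}
E(f)=\frac{\|f\|_q^q}{q(q-1)},\qquad \D(f)=-\frac1{q-1}\int f^{q-1}L_1f\,dx .
\end{equation}

Finally, Section \ref{S4} uses Serra's Evans-Krylov theorem for rough kernels, in the following special case.

\begin{thm}[Theorems 1.1 and 1.3 in \cite{Serra}]\label{serra}
There is $\bar\e=\bar\e(n,\sigma,\lambda,\Lambda)>0$ with the following property. Let $\e\in(0,\bar\e)$ with $\sigma+\e\notin\mathbb N$, let $a_\beta\in\K$, and assume that $\|g\|_{C^\e(\R^n)}\le A$ and $\|c_\beta\|_{C^\e(B_1)}\le A$ for all $\beta$. Then
\[
\inf_\beta(L_{a_\beta}v+c_\beta)=0\quad\text{in }B_1,\qquad v=g\quad\text{in }\R^n\setminus B_1
\]
has a solution $v\in C^{\sigma+\e}_{loc}(B_1)\cap C(\R^n)$, and $\|v\|_{C^{\sigma+\e}(B_{1/2})}\le CA$ with $C=C(n,\sigma,\e,\lambda,\Lambda)$.
\end{thm}

\section{ABP maximum principles}\label{S3}

The main result of the paper is the following.

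\begin{thm}\label{ABP}
There is an absolute constant $C_0$ such that the following holds whenever $p<\infty$ satisfies \eqref{p0}. Let $\Omega$ be bounded and open, and let $f\in C(\Omega)$. If $u\in LSC(\overline\Omega)\cap L^\infty(\R^n)$ is a viscosity supersolution of $\M^-u\le f$ in $\Omega$ and $u\ge0$ in $\R^n\setminus\Omega$, then
\[
-\inf_\Omega u\le\frac{C_1\sigma}{\sigma-n/p}\,|\Omega|^{\frac\sigma n-\frac1p}\,\|f^+\|_{L^p(\Omega)},
\]
where $C_1$ depends only on $n,p,\lambda$ and $\Lambda$.
\end{thm}

\begin{rem}
The constant stays bounded as $\sigma\to2$. This is consistent with the threshold of \cite{CTW,HW}. Indeed, the limit of $L_a$ has the coefficient matrix $\int a(y)\,y\otimes y\,\gamma(dy)$, whose Hilbert-Schmidt distance from $\langle a,1\rangle Id$ is at most $\sqrt{2\Var a}$ in every dimension.
\end{rem}

\begin{rem}
The upper bound on $a$ is used only in $\HH$. The same proof applies to the larger class given by $a\ge\lambda$ and $\fint_{S^{n-1}}a^2\le\Lambda^2$, with $K^2(K^2-1)$ in place of $K(K-1)^2$. The lower bound is used pointwise, so the degenerate kernels allowed in \cite{GS,Kit} are not covered.
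\end{rem}

We deduce Theorem \ref{ABP} from an estimate for the adjoint equation. Fix $\vartheta\in(0,1]$ and $\Theta\ge0$. Call $(\mu,\nu)$ an \emph{adjoint pair} if $\mu:\R^n\to\HH$ is continuous, $m:=\langle\mu,1\rangle\in\W_+$, $\nu\in\W$,
\begin{equation}\label{cone}
\mu(x)\ge\vartheta m(x),\qquad\|\mu(x)-m(x)\|\le\sqrt\Theta\,m(x)\qquad\text{for }x\in\R^n,
\end{equation}
and
\begin{equation}\label{adj}
\int\langle\mu,\mathbf D\phi\rangle\,dx=\int\nu\phi\,dx\qquad\text{for }\phi\in\W .
\end{equation}
The conditions \eqref{cone} define a closed convex cone in $\HH$. Hence the convolution of an adjoint pair with a probability measure is again an adjoint pair.

\begin{thm}\label{adjoint}
There is an absolute constant $C_0$ such that, if $p>2$, $p\ge C_0\Theta/(\sigma\vartheta^2)$ and $q=p/(p-1)$, then every adjoint pair satisfies
\[
\|m\|_q\le C(n)\Big(\|P_{t/2}m\|_q+\frac1\vartheta\sum_{j<0}t_j^\alpha\|P_{t_j}\nu\|_q\Big)
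\]
for all $t>0$, where $t_j:=2^{j/\alpha}t$ for $j\in\mathbb Z$.
\end{thm}

The condition on $p$ does not involve $n$. The proof needs three lemmas. Until it is complete, $q\in(1,2)$ is fixed and $C$ denotes absolute constants. We measure the anisotropy of $\mu$ by
\begin{equation}\label{R}
R_\kappa(\mu):=\int\frac{\|\mu-m\|^2}{m+\kappa}\,dx,\qquad\text{so that}\quad 0\le R(\mu)\le\Theta\|m\|_q^q .
\end{equation}

\begin{lem}\label{two}
Let $(\mu,\nu)$ be an adjoint pair, and let a bar denote convolution with a probability measure $\rho$. Then $R(\bar\mu)\le R(\mu)$, and if $V(m)<\infty$,
\[
\vartheta\big(\D(m)-\D(\bar m)\big)\le\big(R(\mu)-R(\bar\mu)\big)^{1/2}V(m)^{1/2}+\frac2{q-1}\|\nu\|_q\|m\|_q^{q-1}.
\]
\end{lem}

\begin{proof}
Fix $\kappa>0$ and put $M:=m+\kappa$, $\ell:=\log(M/\kappa)$ and $a:=(\mu+\kappa)/M$. Define $M_*,\ell_*,a_*$ in the same way from $\bar\mu$. Both $a(x)$ and $a_*(x)$ have $\gamma$-mean one and are at least $\vartheta$. By \eqref{adj},
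\begin{equation}\label{test}
\int M\langle a,\mathbf D\ell\rangle\,dx=\int\nu\ell\,dx,\qquad
\int M_*\langle a_*,\mathbf D\ell_*\rangle\,dx=\int\bar\nu\ell_*\,dx .
\end{equation}
For $x,z\in\R^n$, Jensen's inequality gives
\[
M_*(x)\log\frac{M_*(x+z)}{M_*(x)}\ge\int M(x-b)\log\frac{M(x+z-b)}{M(x-b)}\,\rho(db).
\]
Taking $z=\pm\sqrt s\,y$ and integrating against $\omega$, we see that
\[
W:=M_*\mathbf D\ell_*-\rho*(M\,\mathbf D\ell)\ge0
\]
for every $x$ and $y$. Therefore
\[
\vartheta\big(\D_\kappa(m)-\D_\kappa(\bar m)\big)=\vartheta\int\langle1,W\rangle\,dx\le\int\langle a_*,W\rangle\,dx .
\]
By \eqref{test}, the right hand side equals
\[
\int(\bar\nu\ell_*-\nu\ell)\,dx+\iint M(x)\big\langle a(x)-a_*(x+b),\mathbf D\ell(x)\big\rangle\,\rho(db)dx .
\]
Since $M_*(a_*-1)=\rho*(M(a-1))$, expanding the square shows that
\[
\iint M(x)\|a(x)-a_*(x+b)\|^2\rho(db)dx=R_\kappa(\mu)-R_\kappa(\bar\mu).
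\]
Also, $a(x)-a_*(x+b)$ is orthogonal to constants. So the double integral containing $\mathbf D\ell$ is at most $(R_\kappa(\mu)-R_\kappa(\bar\mu))^{1/2}V_\kappa(m)^{1/2}$. We now integrate against $w_q$ and use the Cauchy-Schwarz inequality. The term $\nu\ell$ contributes at most $\|\nu\|_q\|m\|_q^{q-1}/(q-1)$. So does $\bar\nu\ell_*$, because convolution does not increase $L^q$ norms.
\end{proof}

We smooth with a heavy-tailed average of the heat semigroup,
\[
Q_t:=\int_0^\infty P_{tr}\,\frac{\sigma\,dr}{(1+r)^{1+\sigma}} .
\]
We have $1+r+s/t\le(1+r)(1+s/t)$. Hence, by a shift of the variable $r$, every $f=Q_tg$ with $g\in\W_+$ satisfies
\begin{equation}\label{harn}
P_sf\le(1+s/t)^3f\qquad\text{for all }s>0 .
\end{equation}

\begin{lem}\label{var}
If $f\in\W_+$ satisfies \eqref{harn}, then
\[
t^{2\alpha}V(f)\le\frac C\sigma\big(t^2J(f)+t^\alpha\D(f)\big).
\]
\end{lem}

\begin{proof}
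It is enough to argue for fixed $\kappa$. Note that $F$ also satisfies \eqref{harn}. For $\phi\in\W$ define the seminorm
\[
[\phi]_s^2:=\int F(x)\Var\big(\tfrac12\delta(\phi,x,\sqrt s\,\cdot\,)\big)\,dx .
\]
By \eqref{poin} and by Jensen's inequality, respectively,
\begin{equation}\label{semi}
[\phi]_s^2\le\frac{s^2}2\int P_sF\,|D^2\phi|^2dx,\qquad[\phi]_s^2\le\int P_sF\,\phi^2dx .
\end{equation}
Minkowski's inequality gives $V_\kappa(f)^{1/2}\le\int[\ell]_s\,\omega(ds)$.

For $s\le t$ we have $P_sF\le8F$. Thus $[\ell]_s\le2sJ_\kappa(f)^{1/2}$, and by \eqref{om},
\begin{equation}\label{small}
\int_0^t[\ell]_s\,\omega(ds)\le6t^{1-\alpha}J_\kappa(f)^{1/2}.
\end{equation}

For $s>t$, put $H(s):=1+\log(1+s/t)$ and $r:=P_sF/F$, so that $1+\log^+r\le3H(s)$. Write $\ell=\log(P_sF/\kappa)-\log r$. We apply the first bound in \eqref{semi} to the first term and the second bound to the second term. With \eqref{elem}, this yields
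\[
[\ell]_s^2\le s^2J_\kappa(P_sf)+2\int F\,r\log^2r\,dx\le s^2J_\kappa(P_sf)+CH(s)\Psi(s).
\]
Integrating Proposition \ref{ent} (i) against $\omega$ and using \eqref{om}, we get
\[
\int_0^\infty s^{1-\alpha}J_\kappa(P_sf)\,ds\le2\int\Phi\,d\omega .
\]
Since $c_\alpha\le1$ and $H\ge1$, Proposition \ref{ent} (ii) now gives $\int_t^\infty[\ell]_s^2H(s)^{-1}\omega(ds)\le C\D_\kappa(f)$. A direct computation shows $\int_t^\infty H\,d\omega\le C\alpha^{-1}t^{-\alpha}$. Hence
\[
\Big(\int_t^\infty[\ell]_s\,\omega(ds)\Big)^2\le\frac C\alpha t^{-\alpha}\D_\kappa(f).
\]
Together with \eqref{small}, this proves the lemma.
\end{proof}

\begin{lem}\label{drop}
Let $f\in\W_+$ satisfy \eqref{harn}. If $T=2^{1/\alpha}t$ and $s_*\in[T,2T]$, then
\[
E(f)-E(P_{s_*}Q_Tf)\le Ct^\alpha\D(f).
\]
\end{lem}

\begin{proof}
Again fix $\kappa$. The operator $P_{s_*}Q_T$ is the average of $P_s$ over $s>s_*$ with density $\sigma T^\sigma(T+s-s_*)^{-1-\sigma}$, and $T+s-s_*\ge s/2$ there. By Proposition \ref{ent} (iii),
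\begin{equation}\label{drop1}
E_\kappa(f)-E_\kappa(P_{s_*}Q_Tf)\le16\alpha T^{2\alpha}\int_T^\infty(\Phi+\Psi)(s)\,s^{-1-2\alpha}ds .
\end{equation}
If $\alpha\le1/2$, then $\alpha\le2c_\alpha$. As $T^\alpha=2t^\alpha$, the right hand side is at most $64t^\alpha\D_\kappa(f)$.

Let $\alpha>1/2$. The function $Y:=\Phi+Z$ is concave, nondecreasing and vanishes at $0$, so $Y(s')\ge Y(s)\min\{1,s'/s\}$. By \eqref{om} and Proposition \ref{ent} (ii),
\[
Y(s)\le s^\alpha\int Y\,d\omega\le Cs^\alpha\D_\kappa(f).
\]
Next, \eqref{elem}, \eqref{harn} and the convexity of $z\mapsto(\sqrt z-\sqrt{F(x)})^2$ give
\[
\Psi(s)\le CH(s)\int\big(\sqrt{P_sF}-\sqrt F\big)^2dx\le CH(s)Z(s),
\]
with $H$ as in the previous proof. Thus $(\Phi+\Psi)(s)\le CH(s)s^\alpha\D_\kappa(f)$. We insert this in \eqref{drop1} and conclude by using $\alpha>1/2$ and $T\le4t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
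Fix a positive integer $N$. Starting from $(\mu_{-N-1},\nu_{-N-1}):=(\mu,\nu)$, define adjoint pairs
\[
(\mu_j,\nu_j):=P_{s_j}Q_{t_j}(\mu_{j-1},\nu_{j-1}),\qquad-N\le j\le0,
\]
where $s_j\in[t_j,2t_j]$ is chosen below. Put $m_j:=\langle\mu_j,1\rangle$ and
\[
e_j:=E(m_{j-1})-E(m_j),\qquad d_j:=t_j^\alpha\D(m_j).
\]
These numbers are finite and nonnegative. Apply Proposition \ref{ent} (i) to $f=Q_{t_j}m_{j-1}$ and integrate in $\kappa$, to get
\[
t_j\int_{t_j}^{2t_j}J(P_sf)\,ds\le2\big(E(f)-E(P_{t_j}f)\big).
\]
Since $E$ does not increase under convolution, we can choose $s_j$ so that $t_j^2J(m_j)\le2e_j$.

Each $m_j$ satisfies \eqref{harn} with $t_j$ in place of $t$. So for $-N\le j<0$, Lemmas \ref{drop} and \ref{var} give
\begin{equation}\label{rec1}
e_{j+1}\le Cd_j,\qquad t_j^{2\alpha}V(m_j)\le\frac C\sigma(e_j+d_j).
\end{equation}
Since $t_{j+1}^\alpha=2t_j^\alpha$, Lemma \ref{two} gives
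\begin{equation}\label{rec2}
\begin{aligned}
\vartheta\big(d_j-\tfrac12d_{j+1}\big)&\le\big(R(\mu_j)-R(\mu_{j+1})\big)^{1/2}\Big(\frac C\sigma(e_j+d_j)\Big)^{1/2}\\
&\quad+\frac2{q-1}t_j^\alpha\|P_{t_j}\nu\|_q\|m\|_q^{q-1}.
\end{aligned}
\end{equation}
Let $S:=\sum_{j=-N}^{-1}d_j$ and $\Sigma:=\sum_{j<0}t_j^\alpha\|P_{t_j}\nu\|_q$. We sum \eqref{rec2} over $-N\le j<0$ and use the Cauchy-Schwarz inequality. The differences of $R$ telescope, so \eqref{R} and \eqref{rec1} yield
\[
\frac\vartheta2(S-d_0)\le\big(\Theta\|m\|_q^q\big)^{1/2}\Big(\frac C\sigma(S+e_{-N})\Big)^{1/2}+\frac{2\Sigma}{q-1}\|m\|_q^{q-1}.
\]
By Young's inequality,
\[
S\le\frac{C\Theta}{\sigma\vartheta^2}\|m\|_q^q+e_{-N}+2d_0+\frac{8\Sigma}{\vartheta(q-1)}\|m\|_q^{q-1}.
\]
On the other hand, \eqref{rec1} gives $E(m)\le E(m_0)+e_{-N}+CS$.

It remains to bound the terms at the two ends. As $N\to\infty$ we have $m_{-N}\to m$ in $L^q$, and so $e_{-N}\to0$. The function $m_0$ is an average of translates of $P_tm$, and
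\[
\|(P_s-Id)P_tm\|_q\le C(n)\min\{1,s/t\}\|P_{t/2}m\|_q .
\]
Thus $t^\alpha\|L_1m_0\|_q\le C(n)\|P_{t/2}m\|_q$ by \eqref{om}, and \eqref{Eq} gives
\[
E(m_0)+d_0\le\frac{C(n)}{q-1}\|P_{t/2}m\|_q\|m\|_q^{q-1}.
\]
We combine these inequalities, multiply by $q(q-1)$ and let $N\to\infty$. Since $q(q-1)\le4/p$,
\[
\|m\|_q^q\le\frac{C\Theta}{p\,\sigma\vartheta^2}\|m\|_q^q+C(n)\Big(\|P_{t/2}m\|_q+\frac\Sigma\vartheta\Big)\|m\|_q^{q-1}.
\]
The first constant $C$ is absolute. With $C_0:=2C$, the first term on the right can be absorbed.
\end{proof}

By duality we obtain smooth barriers.

\begin{lem}\label{barrier}
Let $p_0<p<\infty$. There is $C_2=C_2(n,p,\lambda,\Lambda)$ such that, with $B:=C_2\sigma/(\sigma-n/p)$, the following holds. If $X\subset\R^n$ is compact and nonempty, $0\le f\in C(X)$ and
\[
A>B\,|X|^{\frac\sigma n-\frac1p}\|f\|_{L^p(X)},
\]
then some $\phi\in C_c^\infty(\R^n)$ satisfies $\|\phi\|_\infty\le A$ and $\M^-\phi>f$ on $X$.
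\end{lem}

\begin{proof}
In the weak topology of $\HH$, the set $\K$ is compact and metrizable. By \eqref{gauss}, the functions $(z,a)\mapsto L_a\phi(z)-f(z)$, with $\phi\in C_c^\infty$ and $\|\phi\|_\infty\le A$, form a convex subset of $C(X\times\K)$. Suppose that none of them is strictly positive. The Hahn-Banach theorem then provides a probability measure $\Pi$ on $X\times\K$ such that
\begin{equation}\label{HB}
\int L_a\phi(z)\,\Pi(dz,da)\le c:=\int f\,d\Pi_1
\end{equation}
for all these $\phi$, where $\Pi_1$ is the first marginal.

Let $\zeta_\e$ be an even mollifier supported in $B_\e$, let $X_\e:=X+B_\e$, and put
\[
\mu(x):=\int\zeta_\e(x-z)\,a\,\Pi(dz,da),\qquad\nu(x):=\int(L_a\zeta_\e)(x-z)\,\Pi(dz,da).
\]
Both sides of \eqref{adj} equal $\int L_a(\zeta_\e*\phi)(z)\,d\Pi$. In particular $\|\nu\|_1\le c/A$ by \eqref{HB}. If $a\in\K$ has mean $a_0$, then $a\ge a_0/K$ and
\[
\Var a\le(\Lambda-a_0)(a_0-\lambda)\le\frac{(K-1)^2}{4K}a_0^2 .
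\]
So $(\mu,\nu)$ is an adjoint pair with $\vartheta=1/K$ and $\Theta=(K-1)^2/K$, and Theorem \ref{adjoint} applies.

We have $\|P_sg\|_q\le(2\pi s)^{-n/(2p)}\|g\|_1$, and $m$ vanishes outside $X_\e$. Summing a geometric series, which converges because $p>n/\sigma$, we find
\[
\|m\|_q\le C(n)\,t^{-\frac n{2p}}|X_\e|^{\frac1p}\|m\|_q+\frac{C(n)K\sigma}{\sigma-n/p}\,t^{\frac\sigma2-\frac n{2p}}\,\frac cA .
\]
Choose $t$ so that $t^{n/2}=(2C(n))^p|X_\e|$. Since $m\ge\lambda\,\zeta_\e*\Pi_1$, for a suitable $C_2$ we get
\[
\|\zeta_\e*\Pi_1\|_q\le B\,|X_\e|^{\frac\sigma n-\frac1p}\,c/A .
\]
Letting $\e\to0$ shows that $\Pi_1$ has a density with $L^q$ norm at most $B|X|^{\sigma/n-1/p}c/A$. As $\Pi_1\ne0$, this forces $c>0$. H\"older's inequality then gives $c=\int f\,d\Pi_1<c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ABP}]
We may assume that $\inf_\Omega u<0$. For small $\e>0$, the set $X:=\{x\in\overline\Omega:u(x)\le-\e\}$ is a nonempty compact subset of $\Omega$. Take $A$ and $\phi$ as in Lemma \ref{barrier} for the function $f^+$, and suppose that $\inf_\Omega u<-2A-\e$. Then $\min_X(u-\phi)<-A-\e$, while $u-\phi\ge-A-\e$ outside $X$. So $u-\phi$ has a global minimum $c$ at some $x_0\in X$.

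Let $v$ equal $\phi+c$ near $x_0$ and $u$ elsewhere. Then $v\ge\phi+c$ in $\R^n$ with equality at $x_0$, and hence
\[
f(x_0)\ge\M^-v(x_0)\ge\M^-\phi(x_0)>f^+(x_0),
\]
which is impossible. Therefore $-\inf_\Omega u\le2A+\e$. The theorem follows with $C_1=2C_2$.
\end{proof}

\section{$W^{\sigma,p}$ estimates}\label{S4}

We now apply the maximum principle to \eqref{eq1}.

\begin{thm}\label{Wsp}
Let $p_0<p<\infty$. There are $C_3,\theta_0>0$, depending only on $n,\sigma,p,\lambda$ and $\Lambda$, with the following property. If $|a_\beta(x,\theta)-a_\beta(0,\theta)|\le\theta_0$ for all $\beta,x,\theta$, and $u\in C_c^\infty(\R^n)$ solves \eqref{eq1} in $\R^n$ with $f\in L^p(\R^n)$, then
\[
\|(-\Delta)^{\sigma/2}u\|_p\le C_3\|f\|_p .
\]
\end{thm}

\begin{rem}
The proof uses the sharp function, as in Krylov's treatment \cite{Kry} of second order Bellman equations. The way concavity turns a one-sided bound into an $L^1$ bound comes from \cite{CS11}.
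\end{rem}

\begin{proof}
Constants may now depend on $n,\sigma,p,\lambda,\Lambda$. Put $G(x):=\int|\mathbf Du(x)|\,d\gamma$, so that $|L_au|\le\|a\|_\infty G$. The operator $u\mapsto\mathbf Du(\cdot)(y)$ has symbol $-c|\xi\cdot y|^\sigma$, and $|\xi_1|^\sigma/|\xi|^\sigma$ is an $L^p$ multiplier by the Marcinkiewicz theorem \cite[Chapter IV]{St1}. By rotation,
\begin{equation}\label{G}
\|G\|_p\le C\|L_1u\|_p .
\end{equation}
Freezing the coefficients at $x=0$ changes $Iu$ by at most $\theta_0G$. In view of \eqref{G}, we may thus assume that the $a_\beta\in\K$ do not depend on $x$. Then $f$ is continuous.

Fix $r\in(p_0,p)$. Let $\mathsf N$ and $\mathsf F$ be the $r$-th roots of the uncentered maximal functions of $G^r$ and $|f|^r$. Note that $\mathsf F\le\Lambda\mathsf N$. We claim that for each $\eta>0$ the sharp function satisfies
\begin{equation}\label{sharp}
(L_1u)^\#\le\eta\,\mathsf N+C_\eta\mathsf F .
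\end{equation}
Given this, the Fefferman-Stein and Hardy-Littlewood inequalities \cite{St2} and \eqref{G} yield $\|L_1u\|_p\le C\eta\|L_1u\|_p+CC_\eta\|f\|_p$, and the theorem follows.

By translation and dilation, it suffices to bound the mean oscillation of $L_1u$ on one ball $B_\rho$, where $\rho\le1/32$ will depend on $\eta$. From now on $\mathsf N$ and $\mathsf F$ denote the values at a given point of $B_\rho$. We may assume that $\mathsf N>0$. Fix $\e$ as in Theorem \ref{serra} with $\e<\min\{1,2-\sigma,\sigma-n/r\}$.

\emph{Step 1: localization.} Let $\psi$ be a Schwartz function with $\hat\psi=1$ near $0$. Then $\tilde u:=u-\psi*u=k*L_1u$, where $\hat k=-(1-\hat\psi)|\xi|^{-\sigma}$. This is a symbol of order $-\sigma$, so $|D^jk(z)|\le C_A|z|^{\sigma-n-j}(1+|z|)^{-A}$ for $j=0,1$ and every $A$; see \cite[Chapter VI]{St2}. Since $\e<\sigma-n/r$, H\"older's inequality gives
\[
\|\tilde u\|_{C^\e(B_1(x))}\le CU(x),\qquad U(x)^r:=\int\frac{G(z)^r\,dz}{(1+|x-z|)^{n+2}} .
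\]
We have $U\le C\mathsf N$ on $B_5$. Also,
\[
\int\frac{U(x)^r\,dx}{(1+|x|)^{n+\sigma}}\le C\int\frac{G(z)^r\,dz}{(1+|z|)^{n+\sigma}}\le C\mathsf N^r .
\]
Take $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. For $a\in\K\cup\{1\}$ put
\[
u_0:=\zeta\tilde u,\qquad c_a:=L_a(u-u_0)=\psi*L_au+L_a\big((1-\zeta)\tilde u\big).
\]
On $B_1$ the last term involves only $|y|>2$, so its $C^\e$ norm there is at most $C\int_{|y|>2}U(y)|y|^{-n-\sigma}dy$. Hence
\[
\|u_0\|_{C^\e(\R^n)}+\|c_a\|_{C^\e(B_1)}\le C\mathsf N .
\]

\emph{Step 2: approximation.} Let $v$ be given by Theorem \ref{serra} with $c_\beta:=c_{a_\beta}$ and $g:=u_0$, and put $w:=u_0-v$. Then $w=0$ outside $B_1$ and $\M^-w\le f\le\M^+w$ in $B_1$. Theorem \ref{ABP}, applied to $\pm w$ with exponent $r$, gives
\begin{equation}\label{w}
\|w\|_\infty\le C\mathsf F .
\end{equation}
Put $g_a:=L_a(u-w)=L_av+c_a$, so that $\inf_\beta g_{a_\beta}=0$ in $B_1$. For $x\in B_{1/4}$,
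\begin{gather*}
|\delta(v,x,y)|\le C\mathsf N\min\{1,|y|^{\sigma+\e}\},\\
|\delta(v,x,y)-\delta(v,0,y)|\le C\mathsf N|x|^\e+C\mathsf F .
\end{gather*}
The first bound gives $|g_a|\le C\mathsf N$ in $B_{1/4}$. Using the first bound for $|y|\le\rho^{\e/4}$ and the second one elsewhere, we get
\begin{equation}\label{osc}
|g_a-g_a(0)|\le\mathsf E\quad\text{in }B_{4\rho}.
\end{equation}
Here and below, $\mathsf E$ stands for a quantity of the form $C\rho^{\e^2/4}\mathsf N+C_\rho\mathsf F$, with $C$ independent of $\rho$.

\emph{Step 3: concavity.} Choose $a=a_\beta$ with $g_a(0)\le\rho^{\e^2/4}\mathsf N$. Since $L_au\ge f$, \eqref{osc} gives $L_aw\ge-|f|-\mathsf E$ in $B_{4\rho}$. Let $\chi\in C_c^\infty(B_{4\rho})$ be a cutoff equal to $1$ on $B_{2\rho}$. By \eqref{w}, $\int\chi L_aw=\int wL_a\chi\le C_\rho\mathsf F$. These two facts imply
\[
\fint_{B_{2\rho}}|L_aw|\le\mathsf E .
\]
We also have $\fint_{B_{2\rho}}|L_aw|^r\le C\mathsf N^r$, and $r>2$. By interpolation, there is $\tau=\tau(r)\in(0,1)$ with
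\begin{equation}\label{La}
\Big(\fint_{B_{2\rho}}|L_aw|^2\Big)^{1/2}\le C\mathsf E^\tau\mathsf N^{1-\tau}.
\end{equation}

\emph{Step 4: from $L_a$ to $L_1$.} In $B_1$, put
\[
T(x):=\A(n,-\sigma)\int\frac{(w(x+y)-w(x))^2}{|y|^{n+\sigma}}dy=L_1(w^2)(x)-2w(x)L_1w(x).
\]
We have $\|L_1w\|_{L^1(B_{1/4})}\le C\mathsf N$. Testing with a cutoff and using \eqref{w}, we obtain $\int_{B_{1/8}}T\le C\mathsf F\mathsf N$.

Let $\chi_1\in C_c^\infty(B_{2\rho})$ be a cutoff equal to $1$ on $B_\rho$. By the product rule and the Cauchy-Schwarz inequality, $|L_a(\chi_1w)-\chi_1L_aw|\le C_\rho(\mathsf F+T^{1/2})$ in $B_{1/8}$. Outside $B_{1/8}$, the same quantity is at most $C\mathsf F|x|^{-n-\sigma}$. Since $a\ge\lambda$, Plancherel's theorem gives
\[
\lambda\|L_1(\chi_1w)\|_2\le\|L_a(\chi_1w)\|_2\le\|\chi_1L_aw\|_2+C_\rho(\mathsf F\mathsf N)^{1/2}.
\]
The commutator bound holds for $L_1$ as well. Recalling that $L_1u=L_1w+g_1$, we deduce from \eqref{osc} and \eqref{La} that
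\[
\fint_{B_\rho}|L_1u-g_1(0)|\le C\mathsf E^\tau\mathsf N^{1-\tau}+C_\rho(\mathsf F\mathsf N)^{1/2}+\mathsf E .
\]
Choosing $\rho$ small and then applying Young's inequality proves \eqref{sharp}.
\end{proof}

\section{Examples}\label{S5}

The Green function of $(-\Delta)^{\sigma/2}$ in $B_1$ with pole at $0$ is comparable to $|x|^{\sigma-n}$ near the pole. It belongs to $L^{p/(p-1)}$ only if $p>n/\sigma$. Since $\M^-u\le\lambda L_1u$, an inequality
\begin{equation}\label{fail}
-\inf_{B_1}u\le C\|(\M^-u)^+\|_{L^p(B_1)}\qquad\text{for }u=0\text{ outside }B_1
\end{equation}
never holds when $p\le n/\sigma$. So Theorem \ref{ABP} gives the exact range whenever $n\ge\max\{4,C_0K(K-1)^2\}$.

For $\sigma>1$, a relation between $n$ and $K$ is unavoidable. The example is radial, like those of \cite{Pucci} and \cite{Kit}.

\begin{prop}
Let $\sigma\in(1,2)$ and $0<b<\sigma-1$. There is $C_4=C_4(\sigma,b)$ such that, if $K\ge C_4^n$, then \eqref{fail} is false for every $p<n/(\sigma-b)$.
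\end{prop}

\begin{proof}
Let $v(x):=|x|^b$. For $\theta\in S^{n-1}$ we can write
\[
\int_0^\infty\delta(v,e_1,t\theta)\,t^{-1-\sigma}dt=g(\theta_1),
\]
where $g\in C([-1,1])$ is even and independent of $n$. As a function of $b$, the number
\[
g(1)=\int_0^\infty\big(|1+t|^b+|1-t|^b-2\big)t^{-1-\sigma}dt
\]
is strictly convex. It vanishes at $b=0$. It also vanishes at $b=\sigma-1$, because $|t|^{\sigma-1}$ is a multiple of the fundamental solution on the line. So $g(1)<0$, and there is $c=c(\sigma,b)>0$ such that $g(\theta_1)\le-c$ for $|\theta_1|\ge1-c$.

These two caps occupy a proportion at least $c_1^n$ of the sphere, with $c_1=c_1(\sigma,b)>0$. Take $a=\Lambda$ on the caps and $a=\lambda$ elsewhere. If $K\ge C_4^n$ with $C_4$ large, then $L_av(e_1)<0$. By rotation and scaling, $\M^-v(x)\le-c_2|x|^{b-\sigma}$ for $x\ne0$, with $c_2>0$.

Let $v_1$ be smooth, with $v_1=v$ outside $B_1$, $0\le v_1\le1$ in $B_1$ and $v_1(0)=0$. For $|x|\ge2$ we have $|\M^-v_1(x)-\M^-v(x)|\le C|x|^{-n-\sigma}$. Hence $(\M^-v_1)^+$ is bounded and has compact support. For $\e\in(0,1)$ set
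\[
u_\e(x):=\min\{\e^bv_1(x/\e),1\}-1 .
\]
Then $u_\e=0$ outside $B_1$ and $u_\e(0)=-1$. The truncation only lowers values outside $B_1$, so
\[
\|(\M^-u_\e)^+\|_{L^p(B_1)}\le\e^{b-\sigma+n/p}\|(\M^-v_1)^+\|_p .
\]
The right hand side tends to $0$ as $\e\to0$, which contradicts \eqref{fail}.
\end{proof}

\section{Appendix. The proof of Proposition \ref{ent}}

Part (i) is the classical computation of the first two derivatives of entropy along the heat flow; see \cite{BGL}. Put $F_s:=P_sF$ and $\ell_s:=\log(F_s/\kappa)$. Then $\partial_sF_s=\frac12\Delta F_s$ and $\partial_s\ell_s=\frac12(\Delta\ell_s+|D\ell_s|^2)$. Since $\ell_s\in\W$, we may integrate by parts, and we find
\begin{align*}
\Phi'(s)&=\frac12\int F_s|D\ell_s|^2dx\ge0,\\
\Phi''(s)&=-\frac12\int F_s\Big(\frac12\Delta|D\ell_s|^2-D\ell_s\cdot D\Delta\ell_s\Big)dx=-\frac12J_\kappa(P_sf).
\end{align*}
The inequality in (i) follows from $\Phi(t)=t\Phi'(t)-\int_0^ts\Phi''(s)\,ds$ and $\Phi'(t)\ge-\int_t^\infty\Phi''(s)\,ds$. Next let $g:=\sqrt F-\sqrt\kappa\in L^2$. With the unitary Fourier transform,
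\[
Z(s)=2\int\big(1-e^{-s|\xi|^2/2}\big)|\hat g(\xi)|^2d\xi ,
\]
which is concave and nondecreasing.

The first assertion of (iii) is Jensen's inequality. For any probability measure $\rho$ on $\R^n$, the definitions give
\begin{equation}\label{key}
\int(F-\rho*F)\,\ell\,dx=E_\kappa(f)-E_\kappa(\rho*f)+\int F\,h\Big(\frac{\rho*F}F\Big)dx .
\end{equation}
In particular,
\begin{equation}\label{key2}
\Phi(s)+\Psi(s)=\int(F-P_sF)\,\ell\,dx .
\end{equation}
Now take $\rho$ with $\rho*F=\int P_sF\,\eta(ds)$. By \eqref{key2}, the left hand side of \eqref{key} equals $\int(\Phi+\Psi)\,d\eta$. Since $h\ge0$, this proves the rest of (iii).

Integrating \eqref{key2} against $\omega$ gives $\int(\Phi+\Psi)\,d\omega=-\int\ell\,L_1f\,dx=\D_\kappa(f)$. Finally, we apply \eqref{key} to a point mass and use \eqref{elem}, to get
\[
\int\big(F(x)-F(x+z)\big)\ell(x)\,dx\ge C^{-1}\int\big(\sqrt{F(x+z)}-\sqrt{F(x)}\big)^2dx .
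\]
Taking $z=\sqrt s\,y$ and integrating against $\gamma$ yields $Z\le C(\Phi+\Psi)$. This completes the proof of (ii). \qed

\end{document}
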